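\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{titlepage}

\begin{center}
{\Large\bf RELATIVITY AND THE GAUGE PRINCIPLE\\[4pt] WITHOUT A PRIOR METRIC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.4in}

\begin{abstract}
In the 3-space approach, general relativity, a universal light cone and gauge theory are obtained by requiring the constraints of a timeless best-matched action to propagate. The original derivations start from a Riemannian 3-metric, add scalar and vector fields, and test potentials of a prescribed form. Here these three restrictions are removed. The fields are any finite collection of tensors, none of which is designated as a metric, and the potential may contain any finite number of derivatives. The kinetic term is quadratic and ultralocal, with at most one negative direction. Under a nondegeneracy condition, and with auxiliary constraints admitted when they generate internal symmetries, the consistent actions are classified locally in the space of fields. Either the potential contains no derivatives, or a change of variables reveals a Riemannian metric that obeys Einstein's equations, in Lorentzian or Euclidean signature. The remaining fields are then minimally coupled scalars and gauge forms, organized by a differential graded Lie algebra. In the Lorentzian case they all share one light cone. A positive kinetic term, such as that of a dynamics of pure shape, is compatible with many-fingered time only if nothing propagates.
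\end{abstract}

\end{titlepage}

\section{Introduction}

In this paper, I ask how little need be assumed about space and matter if relativity and gauge theory are to follow from a timeless variational principle. The question comes from Barbour's account \cite{Barbour} of the 3-space approach. Its central claim is that general relativity, the universal light cone and the gauge principle have a common origin in the propagation of constraints, and that three-dimensional Riemannian geometry is all the kinematics they require. I shall turn this claim into a classification theorem for arbitrary tensor fields and arbitrary local potentials. The Riemannian geometry will be part of the conclusion.

Let me first recall how the problem has developed. Hojman, Kucha\v{r} and Teitelboim \cite{HKT} recovered general relativity by requiring the constraints on a 3-metric to represent the deformations of a hypersurface in spacetime. Teitelboim \cite{Teitelboim} extended the method to matter and related it to the gauge invariance of vector fields. Barbour, Foster and \'O Murchadha \cite{BOF} then dispensed with spacetime. They generalized the action of Baierlein, Sharp and Wheeler \cite{BSW} and asked only that its constraints should propagate. This gave them general relativity, the light cone and Maxwell theory. Anderson and Barbour \cite{AB} obtained Yang--Mills theory in the same way, from a polynomial potential containing at most first derivatives of the vector fields.

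It was not clear how much these results owed to the trial actions. Anderson found that a 2-form is admitted as readily as the Maxwell field \cite{Variations}. He later identified three assumptions behind the results on matter \cite{Sources}: the kinetic term is homogeneous and quadratic in the velocities, it has no cross terms between metric and matter, and its coefficients do not depend on the matter fields. Outside these assumptions he found counterexamples, including a theory with several propagation speeds. He also pointed out that the calculations had tacitly limited the kinds of new constraint that could arise.

For the metric alone, much more general results are available. Farkas and Martinec \cite{FM} allowed a general potential, and Gomes and Shyam \cite{GS} also allowed derivatives in the kinetic term. Neither analysis classifies matter. General tensorial geometries have been treated by Giesel, Schuller, Witte and Wohlfarth \cite{GSWW}, but with spacetime and the dispersion relation of matter given in advance.

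I shall keep the first of the three assumptions listed by Anderson, drop the other two, and state explicitly which constraints are admitted. I borrow two further ideas. One is that a metric can be read off from the bracket of two Hamiltonian constraints, as is done, for example, in \cite{Lee, BD}. The other is the description of interacting form fields by differential graded Lie algebras, which was developed for supergravity \cite{CJLP, GHP, BH}. There it is a method for constructing theories. Here it will be shown to be unavoidable.

\section{Basic Ideas}

Let $q(x)$ be a finite collection of tensor fields or tensor densities on an oriented 3-manifold. Their values at a point range over a connected manifold $Y$, on which the group $GL^+(3)$ of changes of frame acts. Usually $Y$ is an open set in a space of tensors, but only the group action will be used. An infinitesimal diffeomorphism $\xi$ changes the fields by
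\begin{equation}
\Lie_\xi q=\xi^i\partial_iq+\rho(\partial\xi).
\label{lie}
\end{equation}
Here $\rho(B)$ is a vector field on $Y$ that depends linearly on the matrix $B$.

The actions to be classified are best matched and have a local square root:
\begin{equation}
I=\int\dd\lambda\int\dd^3x\,\sqrt{UT},\qquad T=G(v,v),\qquad v=\dot q-\Lie_\beta q-\delta_\epsilon q .
\label{action}
\end{equation}
The kinetic metric $G$ is any smooth nondegenerate metric on $Y$. It is thus \textit{ultralocal}: it depends on the fields but not on their derivatives. The potential $U$ is any smooth function of the fields and finitely many of their spatial derivatives. Both $T$ and $U$ are scalar densities of weight one. The multiplier $\beta$ implements best matching with respect to diffeomorphisms. The term $\delta_\epsilon q$, which may be absent, allows for auxiliary constraints like the Gauss constraint found in \cite{BOF, AB}. I call it an \textit{internal} transformation. Its form is one of the unknowns.

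The square root and the two multipliers give the constraints
\begin{equation}
H\equiv G^{-1}(p,p)-U=0,\qquad \int p\cdot\Lie_\xi q=0,\qquad \int p\cdot\delta_\epsilon q=0
\label{constraints}
\end{equation}
on the canonical momenta $p$. I make three assumptions.

\begin{itemize}
\item[(A)] The metric $G$ has at most one negative direction.

\item[(B)] The parameters $\epsilon$ are tensor fields or densities of any type, and $\delta_\epsilon q$ is a covariant differential expression in $q$ and $\epsilon$, linear in $\epsilon$. These transformations close under commutation and integrate to finite transformations. They leave $U$ and the line element $G(\dd q,\dd q)$ unchanged at each space point. At each $q\in Y$ they span a subspace, the \textit{internal directions}, on which $G$ is positive definite. No field is \textit{redundant}: there is no nonzero vector field $Z$ on $Y$ such that $\delta q=f(x)Z$ is locally an internal transformation for every function $f$.

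\item[(C)] If $k$ is a nonzero covector and $y$ a nonzero vector, then $\rho(k\otimes y)$ is nowhere an internal direction. In particular, it is nowhere zero.
\end{itemize}

Assumption (A) holds for every nondegenerate DeWitt-type supermetric combined with matter of positive kinetic energy. The invariance required in (B) says that the auxiliary constraints commute with $H$, as Gauss constraints do. A redundant field is one, like the orientation of a triad, that can be gauged away at each point separately, and I suppose that such fields have been left off the list. Assumption (C) says that the fields register every stretch or simple shear of space. It holds whenever they include a Riemannian metric, or just a conformal metric, that the internal transformations leave alone. Thus it is automatic in the setting of \cite{Barbour}.

By covariance and (B), the only bracket that can fail to close is that of $H$ with itself. Write $H[N]=\int NH$, and define
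\begin{equation}
\mathcal E(N)=G^{-1}\frac{\delta}{\delta q}\int NU,\qquad X(N,M)=N\mathcal E(M)-M\mathcal E(N).
\end{equation}
Since $G$ is ultralocal,
\begin{equation}
\{H[N],H[M]\}=2\int p\cdot X(N,M).
\end{equation}
This is linear in the momenta. I call the action \textit{consistent} if it is a combination of the linear constraints, that is, if for every configuration
\begin{equation}
X(N,M)=\Lie_\xi q+\delta_\epsilon q .
\label{closure}
\end{equation}
Here $\xi$ and $\epsilon$ may be any expressions bilinear in $N$, $M$ and finitely many of their derivatives, with smooth coefficients that may depend on the configuration. The constraints then propagate for every lapse, so that time is many-fingered. No particular constraint algebra is assumed.

If $U$ contains no derivatives, then $X=0$. Such an action is always consistent, and it generalizes strong gravity \cite{Strong}. The result of this paper describes all the other possibilities.

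\medskip
\noindent\textbf{Theorem.} \textit{Let the action (\ref{action}) satisfy (A), (B) and (C) and be consistent. Among the field values at which $U$ depends on derivatives there is an open dense set, near each point of which the following holds. After a covariant change of variables that contains no derivatives, the fields are a Riemannian metric $g_{ij}$, scalars $\phi^a$, and $p$-forms $\psi_p$ with values in vector spaces $V_p$, $p=1,2,3$. The internal transformations are those of a differential graded Lie algebra $V_0\oplus V_1\oplus V_2\oplus V_3$, with $V_0$ acting on the scalars. After a positive function of the scalars has been transferred from $T$ to $U$,}
\begin{align}
T&=\sqrt g\,\Big[v^{ij}v_{ij}-(\tr v)^2+h_{ab}v^av^b+\sum_p|z_p|^2\Big],\label{T}\\
U&=\sqrt g\,\Big[s\Big(R-\tfrac14h_{ab}D_i\phi^aD^i\phi^b-\tfrac14\sum_p|F_p|^2\Big)+W(\phi)\Big],\qquad s=\pm1 .\label{U}
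\end{align}
\textit{Conversely, every action of this form is consistent.}
\medskip

Here $v_{ij}$, $v^a$ and $z_p$ are the best-matched velocities of the metric, the scalars and the forms. The field strengths $F_p$, the covariant derivative $D\phi$ and the $z_p$ are given explicitly in Sec.~5. The symbol $|\cdot|^2$ combines the usual norm on forms with a positive inner product on $V_p$ that may depend on $\phi$. These inner products, the positive metric $h_{ab}(\phi)$ and the function $W$ are invariant under $V_0$ and otherwise arbitrary.

In the next section, I find the possible internal transformations. In Sec.~4, I show that a single negative direction limits the potential to second derivatives. The metric appears in Sec.~5, and the action is determined in Sec.~6. The consequences for spacetime, gauge theory and the dynamics of pure shape are drawn in Sec.~7.

\section{Internal Symmetries}

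Suppose $\delta_\epsilon q$ contained derivatives of $q$. The variation of $G(w,w)$, for a displacement $w(x)$ of the fields, would then contain derivatives of $w$ contracted with $Gw$, and nothing could cancel them. Hence
\begin{equation}
\delta_\epsilon q=\sum Z^J_\alpha(q)\,\partial_J\epsilon^\alpha ,
\end{equation}
where $J$ is a multi-index and the $Z^J_\alpha$ are Killing vector fields of $G$. Let $\hh$ be their linear span. An internal transformation is then a field $\eta(x)$ with values in $\hh$. I write $\eta(q)$ for the vector that it defines at $q$, and use the same notation for subspaces of $\hh$. Every element of $\hh$ occurs as a value $\eta(x)$, so $\hh$ is a Lie algebra. I choose the sign of its bracket so that it generates a left action.

By covariance, $\eta$ is a tensor field, and $\epsilon\mapsto\eta$ is a linear differential operator that commutes with diffeomorphisms. The representation $\hh$ of $GL^+(3)$ is a quotient of a sum of tensor representations, so it is completely reducible. We can therefore use a known classification \cite{Terng, KMS}: \textit{a linear differential operator between irreducible tensor or tensor-density fields that commutes with all orientation-preserving local diffeomorphisms is a multiple of the identity or of the exterior derivative of a differential form.}

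A component of $\epsilon$ that is not a 0-form, 1-form or 2-form can thus enter only undifferentiated. As no field is redundant, it cannot enter at all. It follows that
\begin{equation}
\hh=\hh_0\oplus\hh_1\oplus\hh_2\oplus\hh_3,\qquad \hh_p=\Lambda^p\otimes V_p ,
\end{equation}
where $\Lambda^p$ is the space of $p$-forms at a point and the $V_p$ are vector spaces. A parameter $\epsilon=\alpha\otimes e$, with $\alpha$ a $p$-form and $e$ a constant internal vector, gives
\begin{equation}
\eta=\alpha\otimes ae+\dd\alpha\otimes be,\qquad ae\in V_p,\quad be\in V_{p+1}.
\label{ab}
\end{equation}
The images of the linear maps $a$ and $b$ together span each $V_p$.

Define $\tau:V_{p+1}\to V_p$ by $\tau(ae')=0$ and $\tau(be)=(-1)^pae$, and put $\tau=0$ on $V_0$. This is unambiguous. For if $ae'+be=0$, the parameter $\alpha\otimes e+\dd\alpha\otimes e'$ gives $\eta=\alpha\otimes ae$ with $\alpha$ arbitrary, and the absence of redundant fields forces $ae=0$. Evidently $\tau^2=0$. Let $\tau$ anticommute with 1-forms and put
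\begin{equation}
Q=\dd+\tau,\qquad Q^2=0 .
\end{equation}
Then (\ref{ab}) is $Q(\alpha\otimes be)$, while $Q(\alpha\otimes ae')$ is the transformation with parameter $\dd\alpha\otimes e'$. Thus the internal transformations are precisely
\begin{equation}
\eta=Q\chi ,
\label{Qchi}
\end{equation}
where $\chi$ is a sum of $(p-1)$-forms with values in $V_p$. In particular, $Q\eta=0$. Note also that \textit{$\tau$ is injective on $V_3$}. Indeed, if $\tau e=0$ with $e\in V_3$, then $Q(\alpha\otimes e)=\dd\alpha\otimes e$, and locally $\dd\alpha$ is an arbitrary 3-form, so $e=0$.

The bracket of $\hh$ commutes with $GL^+(3)$. It must therefore be the wedge product of forms combined, with the usual sign rule, with a graded Lie bracket $V_p\times V_{p'}\to V_{p+p'}$, taken to be zero for $p+p'>3$. Since $Q\eta=Q\eta'=Q[\eta,\eta']=0$ and $\dd$ is a derivation, we have
\[
\tau[\eta,\eta']=[\tau\eta,\eta']+[\eta,\tau\eta'] .
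\]
This is the graded Leibniz rule for $\tau$ when $p+p'\le3$. When $p+p'=4$, the rule demands that $[\tau e,e']+(-1)^p[e,\tau e']\in V_3$ should vanish. The cases already proved show that $\tau$ annihilates this element, so it does vanish. For $p+p'>4$ every term is zero. Hence $(V,\tau)$ is a differential graded Lie algebra.

The subspace $\nn=\hh_1\oplus\hh_2\oplus\hh_3$ is a nilpotent ideal of $\hh$. I call $q$ \textit{regular} if the dimension of $\nn(q)$ is constant near $q$. The regular points form an open dense invariant set. \textit{At a regular point, no nonzero element of $\nn$ vanishes.} To see this, let $Z\in\nn$ vanish at $q$, and let $S$ be its linearization there, which is skew with respect to $G$. Since $Z$ is tangent to the foliation by orbits of $\nn$, the image of $S$ lies in $\nn(q)$. On $\nn(q)$ itself, $S$ is induced by the bracket with $Z$. It is therefore nilpotent as well as skew for a positive metric, and so it is zero there. By skewness, the image of $S$ is then also orthogonal to $\nn(q)$, whence $S=0$. A Killing field that vanishes at a point together with its linearization is zero.

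\section{The Order of the Potential}

Suppose that, on some open set of values of the fields and their derivatives, $U$ has order $r\ge1$. Choose a configuration and a space point at which $q$ is regular and the derivatives of order $r$ really occur. The leading part of the operator $\mathcal E$ is then a nonzero polynomial
\begin{equation}
E(k)=(-1)^rG^{-1}\sum_{|J|=r}k_J\frac{\partial U}{\partial(\partial_Jq)}
\label{E}
\end{equation}
in a covector $k$, with values in the tangent space of $Y$. I shall show that $r=2$.

In an expression bilinear in $N$ and $M$, replace each derivative of $N$ by $k$ and each derivative of $M$ by $l$. A superscript $(m)$ will denote the part of total degree $m$. A further derivative of the whole expression multiplies its leading part by $k+l$. Thus $X^{(r)}=E(l)-E(k)$.

Let $m\ge r$ be such that, near the chosen point, the $\xi$ and $\eta$ of (\ref{closure}) have orders at most $m-1$ and $m$. The leading part of $Q\eta=0$ is
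\begin{equation}
(k+l)\wedge\eta^{(m)}=0 .
\label{closed}
\end{equation}
So $\eta^{(m)}$ has no 0-form component and lies in $\nn$. The leading part of (\ref{closure}) is
\begin{equation}
\rho\big((k+l)\otimes\xi^{(m-1)}\big)+\eta^{(m)}(q)=X^{(m)} .
\label{symbol}
\end{equation}
If $m>r$, the right-hand side vanishes. Then $\xi^{(m-1)}=0$ by (C), and $\eta^{(m)}=0$ by the last result of Sec.~3. We may therefore take $m=r$. We may also antisymmetrize $\xi$ and $\eta$ in $N$ and $M$.

Let $U'(w)$ be the change of $U$ under a displacement $w$ of the fields. By (\ref{closure}) and the invariance of the potential, $U'(X)=\Lie_\xi U$. The right-hand side has order at most $r$, so the part of degree $2r$ on the left must vanish:
\begin{equation}
G\big(E(k+l),\,E(l)-E(k)\big)=0 .
\label{null}
\end{equation}
Putting $k=0$, we see that \textit{every $E(l)$ is a null vector of the kinetic metric.}

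Now put $K(k,l)=G(E(k),E(l))$. This is symmetric and homogeneous of degree $r$ in each argument. Equation (\ref{null}) says that $K(\zeta,l)=K(\zeta,\zeta-l)$. Rescaling $\zeta$ gives
\begin{equation}
K(\zeta,l)=K(\zeta,t\zeta-l)\qquad\text{for all }t .
\end{equation}
There are two cases.

Suppose first that $K$ is not identically zero. The value $t=0$ shows that $r$ is even, and then $K(\zeta,l)$ is unchanged when a multiple of $\zeta$ is added to $l$. On a plane of covectors on which $K$ does not vanish identically, it must therefore be a nonzero multiple of $\det(\zeta,l)^r$. On that plane the polynomial $E$ has $r+1$ coefficient vectors. Expanding the determinant shows that their Gram matrix has nonzero entries along the antidiagonal and zeros elsewhere. Such a matrix has at least $r/2$ negative eigenvalues. By (A), $r=2$.

Suppose next that $K=0$. The vectors $E(k)$ then span a totally null subspace, which by (A) is a line. So $E(k)=P(k)n$, with $n$ a fixed nonzero null vector and $P$ a real polynomial of degree $r$. Put $y(\zeta)=\xi^{(r-1)}(0,\zeta)/P(\zeta)$. Equation (\ref{symbol}) and (C) give
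\begin{equation}
\rho(\zeta\otimes y(\zeta))\equiv n \pmod{\nn(q)},\qquad
\xi^{(r-1)}(k,l)=\big(P(l)-P(k)\big)\,y(k+l).
\label{pole}
\end{equation}
The first relation shows that $y\neq0$, since $n$ is not spacelike. By (C) and compactness, it also shows that $y$ is bounded on the unit sphere.

However, $y$ is rational and homogeneous of degree $-1$. Some component, written in lowest terms, must have an irreducible complex factor $\Pi$ in its denominator. Since $\xi^{(r-1)}$ is a polynomial, the second relation in (\ref{pole}) gives $P(t\zeta-k)=P(k)$ for all $t$ whenever $\Pi(\zeta)=0$. Thus $P$ is invariant under translation along the span of the cone $\Pi=0$. As $P$ is not constant, this cone is a plane, $\Pi$ is linear, and $P$ is a multiple of $\Pi^r$. Since $P$ is real, $\Pi$ may be taken real. But then $y$ is unbounded on the real unit sphere. The second case is therefore impossible.

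The regular points are dense, so $U$ has order at most two everywhere. Moreover, it cannot have order one on any open set. Let $Y_0$ be the set of regular field values at which second derivatives occur in $U$ for some configuration. It is open and invariant, and it is dense among the field values at which $U$ depends on derivatives. From now on I work in a connected component of $Y_0$.

\section{Hidden Geometry}

Since $\xi$ is antisymmetric in $N$ and $M$ and of first order,
\begin{equation}
\xi^i=\gamma^{ij}\omega_j,\qquad \omega=N\dd M-M\dd N ,
\end{equation}
for some matrix $\gamma$, about which nothing is yet known. The parts of (\ref{symbol}) that are quadratic in $l$ and bilinear in $k$ and $l$ give
\begin{equation}
\rho(l\otimes\gamma l)\equiv E(l),\qquad \rho(k\otimes\gamma l-l\otimes\gamma k)\equiv0\pmod{\nn(q)} .
\label{rotation}
\end{equation}
The second relation is the source of the metric. It says that certain linear transformations of space leave the fields at a point unchanged, up to an internal transformation. We shall see that they are rotations.

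Let $\sss$ be the set of matrices $B$ for which $\rho(B)$ lies in $\nn(q)$ at $q$. It is the projection into $gl(3)$ of the isotropy algebra of $q$ in $gl(3)\ltimes\nn$, and by Sec.~3 the projection is an isomorphism onto $\sss$. By (C), $\sss$ contains no matrix of rank one.

Take a configuration for which $E\ne0$. Then $\gamma\ne0$, for otherwise the null vectors $E(l)$ would lie in $\nn(q)$. In fact $\gamma$ is invertible. For if $\gamma l=0$ with $l\neq0$, and $\gamma k\ne0$, then $\sss$ would contain the rank-one matrix $l\otimes\gamma k$.

The matrices $k\otimes\gamma l-l\otimes\gamma k$, applied to a nonzero vector $y$, fill the plane $\gamma(y^\perp)$, where $y^\perp$ is the annihilator of $y$. They therefore preserve no line. Nor do they preserve a plane, since it would have to equal $\gamma(y^\perp)$ for every nonzero $y$ in it. Thus $\sss$ acts irreducibly. The irreducible subalgebras of $gl(3,\mathbb R)$ are $sl(3)$, $so(3)$ and $so(2,1)$, with or without the multiples of the identity. The first contains matrices of rank one and is excluded.

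The semisimple part of the isotropy algebra acts by isometries on the orthogonal complement of $\nn(q)$. This complement contains a copy of $gl(3)/\sss$, and with it the five-dimensional irreducible representation. For $so(2,1)$, an invariant quadratic form on that representation is either zero or has at least two directions of each sign. Both alternatives contradict (A). We are left with $so(3)$, and (A) requires the form to be positive. If $\sss$ also contained the identity, the whole of $\rho(gl(3))+\nn(q)$ would be spacelike, although it contains $E(l)$. We conclude that
\begin{equation}
\sss=so(g)
\end{equation}
for a \textit{positive definite} metric $g_{ij}$, which is determined by $q$ up to scale.

For any configuration through $q$, (\ref{rotation}) now says that $k\otimes\gamma l-l\otimes\gamma k$ is skew with respect to $g$. In an orthonormal frame, the symmetric product of $k$ and $\gamma l$ equals that of $l$ and $\gamma k$. Hence $\gamma l$ is always parallel to $l$, and
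\begin{equation}
\gamma^{ij}=c\,g^{ij}.
\label{gamma}
\end{equation}
At this stage the factor $c$ may still depend on derivatives of the fields.

We can now construct the new variables. Let $\mathcal N=\exp\nn$. I use Malcev's theorem \cite{Jacobson} in the following form: \textit{in the semidirect sum of a semisimple Lie algebra and a nilpotent ideal $\nn$, all subalgebras complementary to $\nn$ are conjugate under $\exp\nn$.} Applied to the isotropy algebra, it shows that $GL^+(3)\ltimes\mathcal N$ can move any point of $Y_0$ to a point fixed by the standard $SO(3)$.

The fixed points of $SO(3)$ form a submanifold. All the orbits in $Y_0$ have the same dimension, so $SO(3)$ acts trivially on the normal space to an orbit, and the fixed submanifold is transverse to the orbits. The directions it shares with an orbit are the rotation-invariant ones, namely the dilatation $\rho(1)$ and $\hh_3$. I remove these by two conditions:
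\begin{equation}
G(\rho(B),\rho(B))=4\tr B^2\quad(B\text{ symmetric and traceless}),\qquad G(\rho(1),\hh_3)=0 .
\label{slice}
\end{equation}
The first fixes one positive coefficient. That coefficient is unchanged by $\hh_3$ and is rescaled by dilatations, because $T$ is a density. The second condition is preserved by dilatations. Under the flow of $Z'\in\hh_3$, the quantity $G(\rho(1),Z)$ with $Z\in\hh_3$ changes at the constant rate $\pm3G(Z',Z)$, and $G$ is positive on $\hh_3$. So both conditions can be met, by a unique dilatation and a unique element of $\hh_3$. They define a submanifold $\Sigma$, with coordinates $\phi^a$.

Every point of $Y_0$ is obtained from some $\phi\in\Sigma$ by a change of frame followed by an element $u=e^\psi$ of $\mathcal N$. Only the metric $g$ into which the change of frame carries $\delta_{ij}$ matters. Thus $(g,\psi,\phi)$ are local coordinates on $Y_0$. By construction, $g$ transforms as a metric, the $\phi^a$ as scalars, and $\psi=\psi_1+\psi_2+\psi_3$ as a sum of forms with values in $V_1$, $V_2$ and $V_3$.

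The algebra $\hh_0=V_0$ commutes with changes of frame and preserves (\ref{slice}), so it acts on $\Sigma$. If $\eta_0$ is the 0-form part of $\eta$, the internal transformations therefore read
\begin{equation}
\delta g=0,\qquad \delta u=\eta u-u\eta_0,\qquad \delta\phi=\eta_0\cdot\phi .
\label{gauge}
\end{equation}
Products are taken in the enveloping algebra. Following \cite{GHP, BH}, define
\begin{equation}
u^{-1}Qu=Q\psi-\tfrac12[\psi,Q\psi]+\dots=\mathcal A+F,\qquad D\phi=\dd\phi+\mathcal A\cdot\phi .
\label{F}
\end{equation}
The series terminates. The connection $\mathcal A=\tau\psi_1$ is the part with values in $V_0$. The remainder is $F=\sum F_p$, where $F_p$ is a $(p+1)$-form with values in $V_p$. (In three dimensions $F_3=0$.) Since $Q\eta=0$, one finds $\delta\mathcal A=-\dd\eta_0+[\eta_0,\mathcal A]$ and $\delta F=[\eta_0,F]$, so $F$ and $D\phi$ are covariant. At any chosen space point, an internal transformation makes $u=1$. There $F_p=\dd\psi_p$ and $D\phi=\dd\phi$.

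I shall also need the gauge-covariant form of a diffeomorphism, which for Yang--Mills fields is discussed in \cite{Jackiw}. Let $\iota_\xi$ denote contraction with $\xi$, and put $\chi_\xi=(\iota_\xi u)u^{-1}$. Cartan's formula $\Lie_\xi=Q\iota_\xi+\iota_\xi Q$ gives
\[
(Q\chi_\xi)\,u=\Lie_\xi u-u\,\iota_\xi(u^{-1}Qu).
\]
In particular, $(Q\chi_\xi)_0=-\iota_\xi\mathcal A$. Comparison with (\ref{gauge}) yields
\begin{equation}
\mathcal D_\xi q\equiv\Lie_\xi q-(Q\chi_\xi)(q)=\big(\Lie_\xi g,\;u\,\iota_\xi F,\;\iota_\xi D\phi\big).
\label{covariant}
\end{equation}
The last two components, which I call the matter components, contain no derivatives of $\xi$. I write them as $\xi^i\mathcal D_iq$.

Finally, describe a velocity by its metric part $v_{ij}$, its scalar part $v^a$, and the forms $z=z_1+z_2+z_3$ obtained by multiplying the velocity of $u$ on the left by $u^{-1}$. At points of $\Sigma$ the kinetic metric is invariant under rotations, and elsewhere it follows by covariance. With (\ref{slice}), this leaves
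\begin{equation}
\begin{split}
T=\sqrt g\,\Big[&v^{ij}v_{ij}-A(\tr v)^2+2\theta_av^a\tr v+h_{ab}v^av^b\\
&+\sum_p|z_p|^2+2\mu(z_1,*z_2)+2\kappa_a(*z_3)\,v^a\Big].
\end{split}
\label{general}
\end{equation}
Here $*$ is the Hodge dual, $\mu$ pairs $V_1$ with $V_2$, and the $\kappa_a$ are linear forms on $V_3$. All the coefficients depend only on $\phi$.

\section{Determination of the Action}

By (\ref{gamma}) and (\ref{covariant}), the consistency condition is now
\begin{equation}
X(N,M)=\mathcal D_\xi q+\tilde\eta(q),\qquad \xi^i=c\,g^{ij}\omega_j ,
\label{reduced}
\end{equation}
where $\tilde\eta$ is antisymmetric, has order at most two, and satisfies $Q\tilde\eta=0$. The metric component of this equation shows that the metric component of $E(k)$ is $2c\,k_ik_j$. Thus $c$ is a smooth invariant scalar formed from the fields and their first two derivatives.

The first step is to show that $\tilde\eta=0$. The matter components of (\ref{reduced}) give $\tilde\eta^{(2)}=\sigma(l)-\sigma(k)$, where $\sigma(k)\in\nn$ represents the matter part of $E(k)$. The part of (\ref{closed}) that is linear in $k$ says $k\wedge\sigma(l)=0$, so $\sigma(l)\in\hh_3$.

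Now apply the internal transformation with $\chi=(k\cdot x)^3e$, where $e\in\Lambda^2\otimes V_3$ and our point is $x=0$. At that point it leaves the fields and their first derivatives unchanged, and it changes the second derivatives by $6k_ik_j(k\wedge e)(q)$. The invariance of $U$ and (\ref{E}) then show that $E(k)$ is orthogonal to $\hh_3(q)$. Since (\ref{general}) has no cross term between $v_{ij}$ and $z_3$, it follows that $\sigma=0$.

Hence $\tilde\eta=y^j\omega_j$ for some $y^j\in\hh$. The leading part of $Q\tilde\eta=0$ is now $(k+l)\wedge y^j(l-k)_j=0$. As $k+l$ and $l-k$ are independent, $y^j\in\hh_3$. But then $Q\tilde\eta=\tau\tilde\eta$, and $\tau$ is injective on $V_3$. So $\tilde\eta=0$.

We have also learned that $E(k)=2c\,k_ik_j$ has no matter part. It is null, and its square is proportional to $c^2(1-A)|k|^4$. Therefore
\begin{equation}
A=1,
\end{equation}
which is the DeWitt value.

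The next step is to read off the potential. Put $N=1$ in (\ref{reduced}), contract with $Gw$ for an arbitrary displacement $w$, and integrate by parts. At any point where $w$ itself vanishes, the term $G(\mathcal E(1),w)$ drops out, and we obtain
\begin{equation}
U'(w)=\partial_i\Big\{c\big[2\nabla_j\pi^{ij}-G(\mathcal D^iq,w)\big]\Big\},
\label{master}
\end{equation}
where
\[
\pi^{ij}=\sqrt g\,\big(w^{ij}-g^{ij}\tr w+g^{ij}\theta_aw^a\big).
\]
This fixes the entire dependence of $U$ on derivatives. For metric displacements that vanish at the point, we shall compare it with the standard formulas
\begin{equation}
\delta R=\nabla_i\big(\nabla_jw^{ij}-\nabla^i\tr w\big),\qquad
\delta(\nabla^2\phi^a)=-\partial_i\phi^a\big(\nabla_jw^{ij}-\tfrac12\nabla^i\tr w\big).
\label{standard}
\end{equation}

The left-hand side of (\ref{master}) contains no third derivatives of the fields. Hence $\partial_ic$ contains none, and $c$ depends at most on first derivatives. The terms with second derivatives of $w$ then give
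\begin{equation}
U=\sqrt g\,\big[2c\,(R+\theta_a\nabla^2\phi^a)+U_1\big],
\label{split}
\end{equation}
where the scalar $U_1$ also contains at most first derivatives.

Work at a point where $\psi=0$. A coordinate change with unit Jacobian matrix at that point alters $\partial g$ arbitrarily and leaves $\partial\psi$ and $\partial\phi$ unchanged. So the scalars $c$ and $U_1$ cannot depend on $\partial g$ there. Insert (\ref{split}) in (\ref{master}), take $w$ purely metric, and use (\ref{standard}). The result is
\[
\big(\partial_ic+c\,\theta_aD_i\phi^a\big)\big(\nabla_jw^{ij}-\nabla^i\tr w\big)=0 .
\]
The second factor is arbitrary, so
\begin{equation}
\partial_ic=-c\,\theta_aD_i\phi^a .
\label{dc}
\end{equation}
This equation is gauge invariant and therefore holds for all $\psi$. Its right-hand side contains no second derivatives, so $c$ contains no derivatives at all. Being invariant, it is a function $c(\phi)$. It is nonzero by the definition of $Y_0$.

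The action depends only on the product $UT$. We are thus free to replace $U$ by $fU$ and $G$ by $G/f$, where $f(\phi)$ is positive and invariant. This preserves all the assumptions. It replaces $X(N,M)$ by $X(fN,fM)$, and so $\gamma$ by $f^2\gamma$. By (\ref{slice}), it replaces $g_{ij}$ by $f^{-2/3}g_{ij}$. Hence $c$ becomes $f^{4/3}c$. With $f=|2c|^{-3/4}$, and with (\ref{dc}) applied in the new variables, we have
\begin{equation}
c=\frac s2,\qquad s=\pm1,\qquad \theta_a=0 .
\end{equation}
At a point where $\psi=0$ and $w=0$, Eq.~(\ref{master}) now reads
\begin{equation}
U'(w)=s\sqrt g\,\delta R-\frac s2\,G(\mathcal D^iq,\partial_iw).
\label{last}
\end{equation}

It remains to remove the last two cross terms in (\ref{general}). Let $w$ be the internal transformation with $\chi=(k\cdot x)^2e$, where $e\in\Lambda^{p-1}\otimes V_p$. At $x=0$ we have $w=0$ and $\partial_iw=2k_i(k\wedge e)(q)$. Since $U$ and $g$ do not change, (\ref{last}) gives
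\[
G\big(k^i\mathcal D_iq,\,(k\wedge e)(q)\big)=0 .
\]
The term $|z_p|^2$ does not contribute, because $\iota_kF_p$ is orthogonal to $k\wedge e$. For $p=2$ and $p=3$ there remain
\[
\mu\big(\iota_kF_1,*(k\wedge e)\big)=0,\qquad \kappa_a\big({*}(k\wedge e)\big)\,k^iD_i\phi^a=0 .
\]
The values of $F_1$ and $D\phi$ at the point are arbitrary, so $\mu=0$ and $\kappa_a=0$. This proves (\ref{T}). The DeWitt part of $T$ has one negative direction, so $h_{ab}$ is positive by (A).

At our point, $\delta F_p=\dd(\delta\psi_p)$ and $\delta(D\phi)=\dd(\delta\phi)$. The right-hand side of (\ref{last}) is therefore the variation of
\[
s\sqrt g\,\Big(R-\tfrac14h_{ab}D_i\phi^aD^i\phi^b-\tfrac14\sum_p|F_p|^2\Big).
\]
The difference between $U$ and this expression is independent of all derivatives where $\psi=0$, and by gauge invariance it is so everywhere. An invariant density without derivatives has the form $\sqrt g\,W(\phi)$. This proves (\ref{U}).

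For the converse, take $T$ and $U$ of the form (\ref{T}) and (\ref{U}). They are invariant under (\ref{gauge}), and these transformations close because $[Q\chi,Q\chi']=Q[\chi,Q\chi']$. The calculation just made verifies (\ref{master}), with $c=s/2$, at points where $\psi=0$. By gauge invariance it holds generally. Reversing the integration by parts gives $X(1,M)=\mathcal D_\xi q$ with $\xi^i=\frac s2\nabla^iM$. Since $X(N,M)=NX(1,M)-MX(1,N)$, we obtain
\begin{equation}
X(N,M)=\Lie_\xi q-(Q\chi_\xi)(q),\qquad \xi^i=\frac s2\,(N\nabla^iM-M\nabla^iN).
\end{equation}
This has the form (\ref{closure}), and the proof of the theorem is complete.

\section{Spacetime, Gauge Fields and Scale}

Let us see how spacetime appears. The Lagrangian $T/4N+NU$ has the same constraints as (\ref{action}), with $N$ as the multiplier of $H$. Introduce the 4-metric $\hat g$ with line element
\begin{equation}
-sN^2\dd\lambda^2+g_{ij}(\dd x^i+\beta^i\dd\lambda)(\dd x^j+\beta^j\dd\lambda).
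\end{equation}
By (\ref{covariant}), a shift of the internal multiplier puts the velocity in the form $v=\dot q-\mathcal D_\beta q-(Q\chi)(q)$. Define $\hat u=(1+\dd\lambda\,\chi)u$ and $\hat Q=Q+\dd\lambda\,\partial_\lambda$, so that $\chi$ supplies the time components of the forms. Then
\[
\hat u^{-1}\hat Q\hat u=u^{-1}Qu+\dd\lambda\;u^{-1}\big(\dot u-(Q\chi)u\big).
\]
Define $\hat F$ and $\hat D\phi$ from this as in (\ref{F}). Their spatial parts are $F$ and $D\phi$, and their contractions with $\partial_\lambda-\beta^i\partial_i$ are the velocities $z$ and $v^a$. With the usual $3+1$ decomposition of the scalar curvature, the Lagrangian becomes, up to a divergence,
\begin{equation}
\sqrt{|\hat g|}\,\Big[s\Big(\hat R-\tfrac14h_{ab}\hat D_\mu\phi^a\hat D^\mu\phi^b-\tfrac14\sum_p|\hat F_p|^2\Big)+W(\phi)\Big].
\end{equation}

The leading parts of the linearized field equations are the Einstein operator for the metric, the wave operator for the scalars, and $\dd{*}\dd$ for the forms, all built from $\hat g$. For $s=1$ there is therefore a single light cone. The choice $s=-1$ gives the Euclidean theory and, as in \cite{BOF}, consistency does not decide between the two. The matter terms contain neither the curvature nor the Christoffel symbols, although both were allowed at the outset. Brans--Dicke theory with positive scalar kinetic energy is included, for the construction simply carries it into the Einstein frame.

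The gauge principle now takes a strong form. In the new variables, every field other than the metric and the scalars is a gauge form. A second metric or a field of higher spin cannot occur, whatever potential it is given. If there are no auxiliary constraints, then $\nn=0$ and the only possible matter is scalar.

If there are 1-forms but no higher forms, put $e\circ e'=[\tau e,e']$ for $e,e'\in V_1$. The Leibniz rule applied to $[e,e']=0$ makes this product antisymmetric. We also have $\tau(e\circ e')=[\tau e,\tau e']$, which gives the Jacobi identity. Equation (\ref{F}) becomes
\begin{equation}
F_{ij}=\partial_i\psi_j-\partial_j\psi_i-\psi_i\circ\psi_j ,
\end{equation}
where $\psi_i$ now denotes the components of the 1-form. This is Yang--Mills theory, for any number of vector fields. Without scalars, the Lie algebra has a positive invariant inner product and so is a sum of compact simple and abelian algebras. With scalars, the vector fields can acquire masses through $D\phi$, as in the Higgs and Stueckelberg mechanisms. The theories of \cite{BOF, AB} and the 2-form of \cite{Variations} are all special cases.

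Let me make the limits of the result plain. It concerns bosonic fields and is local in $Y$. It does not cover terms linear in the velocities, kinetic metrics that contain derivatives, second-class constraints, or auxiliary constraints other than those described in (B). It therefore leaves standing Anderson's conclusion \cite{Sources} that relational principles alone do not imply a universal light cone. What it shows is that, for the actions (\ref{action}) under (A), (B) and (C), no choice of field content or potential can evade that light cone while letting anything propagate.

Finally, the argument bears on the connection between time and scale that is emphasized in \cite{Barbour}. The derivation of (\ref{null}) did not use the separate density weights of $T$ and $U$. It therefore also applies to an action for a conformal metric and matter, for which (C) holds as noted in Sec.~2. If the kinetic metric is positive, as it is for changes of shape, it has no nonzero null vectors, and (\ref{null}) forces $U$ to be ultralocal. \textit{An action (\ref{action}) with positive kinetic energy that satisfies (B) and (C) cannot both couple neighboring points and have many-fingered time in the sense of (\ref{closure}).} This accords with the fixing of the lapse in the conformal theories of \cite{ABFO}. In every propagating theory of the classification, the negative direction needed to keep the lapse free is the local scale of the metric.

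\end{document}
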